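\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bt}[1]{\blacktriangle(#1)}
\newcommand{\seg}[1]{\overline{#1}}

\title{A Short Proof that CAT(0) Polygonal Complexes are 2-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bader and Lazarovich proved that two-dimensional CAT(0) Euclidean polygonal complexes are 2-median: the four full triangles spanned by any four points meet in a single point, or in a segment shared by two opposite sides.

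We give a short proof of their theorem. A count modulo 2 shows that the triangles meet, and one inequality, coming from the convexity of the metric, determines their intersection. The proof uses no minimal discs, no folding and no analysis of links.
\end{abstract}

\section{Introduction}

Three points of a metric tree span a tripod, whose centre is the only point common to the three geodesics joining them. A metric space is called \emph{median} if, in the same way, the three intervals determined by any three points share exactly one point.

Median spaces are closely tied to CAT(0) cube complexes, by work of Chepoi \cite{Chepoi}, and to Property (T), by work of Chatterji, Dru\c{t}u and Haglund \cite{CDH}. Bowditch \cite{Bowditch} introduced a coarse version of the notion. Even the coarse version misses most spaces of higher rank: Haettel \cite{Haettel} showed that a thick affine building is coarse median only if it is a product of trees.

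Bader and Lazarovich \cite{BL} proposed a two-dimensional substitute, modelled on the Euclidean plane. Four non-collinear points of the plane span four solid triangles, and these have exactly one common point. It is either the crossing point of two diagonals, or one of the four points, lying in the triangle spanned by the others. For four collinear points the triangles meet in the segment between the two middle ones.

In a CAT(0) polygonal complex $X$, the role of the solid triangle is played by the \emph{full triangle} $\bt{x,y,z}$, the set of points that no disc filling the geodesic triangle can avoid (Definition~\ref{def:triangle}). We write $\seg{xy}$ for the geodesic from $x$ to $y$. Given $x_1,x_2,x_3,x_4\in X$, we call $\seg{x_ix_j}$ and $\seg{x_kx_l}$ \emph{opposite sides} when $\{i,j,k,l\}=\{1,2,3,4\}$.

\begin{definition}[\cite{BL}]\label{def:2median}
The complex $X$ is \emph{2-median} if the following holds for all $x_1,x_2,x_3,x_4\in X$. If two opposite sides meet in a non-degenerate segment, then
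\[
M=\bigcap_{1\le i<j<k\le 4}\bt{x_i,x_j,x_k}
\]
is that segment. Otherwise $M$ is a single point.
\end{definition}

Our purpose is to give a new proof of the main result of \cite{BL}.

\begin{theoremA}[Bader--Lazarovich]\label{thm:main}
Every two-dimensional CAT(0) Euclidean polygonal complex is 2-median.
\end{theoremA}

The proof in \cite{BL}, which is the only earlier one we know of, first shows that a full triangle is an embedded disc, possibly degenerate, with segments attached. This rests on a F\'ary--Milnor theorem of Stadler \cite{Stadler}, which is reproved there for complexes using Gauss--Bonnet. Sperner's lemma then gives $M\neq\emptyset$. Uniqueness takes a case analysis in links, followed by the folding of an auxiliary complex until it embeds in $X$. The case of a segment is treated separately.

We do not need, and do not prove, that full triangles are discs. For existence we keep the idea of a Sperner colouring from \cite{BL}, but apply it to arbitrary 2-chains filling the triangles. The resulting statement is a relative of Karasev's topological central point theorem \cite{Karasev}. For uniqueness we compare two points $p,q\in M$ through the four numbers $d(p,x_i)-d(q,x_i)$. Convexity forces two of these to be as large as the triangle inequality allows, and the other two to be as small. This settles both cases of the theorem, and to our knowledge it is new.

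The two facts about full triangles that we use, Lemmas~\ref{lem:cone} and~\ref{lem:chain}, are elementary versions of known properties of supports of homology classes. See Bestvina, Kleiner and Sageev \cite[\S2.2 and Lemma~3.1]{BKS}, and, for fillings of closed curves, Ricks \cite{Ricks} and Lytchak and Stadler \cite{LS}. We prove both facts here, and we use no result of \cite{BL}.

The paper is organized as follows.

In \S\ref{sec:prelim} we fix conventions, and in \S\ref{sec:triangles} we define full triangles and prove the two facts just mentioned.

In \S\ref{sec:existence} we show that $M$ is non-empty.

In \S\ref{sec:uniqueness} we compare two points of $M$ and deduce Theorem~\ref{thm:main}.

In \S\ref{sec:future} we raise two questions.

\section{CAT(0) polygonal complexes}\label{sec:prelim}

Throughout, $X$ is a complex of dimension at most two whose 2-cells are convex Euclidean polygons and whose path metric $d$ is CAT(0). As in \cite[\S2]{BL}, it is understood that every $p\in X$ has a conical neighbourhood: some open ball $B_p$ about $p$ is, cell by cell, a ball about the apex of the Euclidean cone over the link of $p$. This is automatic when $X$ is locally finite or has finitely many isometry types of cells \cite[Chapter~I.7]{BH}; we assume neither. In particular, the interior of a 2-cell is open in $X$.

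We use the following properties of CAT(0) spaces \cite[II.1.4, II.1.5 and II.2.2]{BH}.
\begin{itemize}
\item[(F1)] The geodesic $\seg{xy}$ is unique and depends continuously on $x$ and $y$. Balls are convex, and $X$ is contractible. By uniqueness, $d(x,p)+d(p,y)=d(x,y)$ if and only if $p\in\seg{xy}$.
\item[(F2)] Every local geodesic is a geodesic.
\item[(F3)] For every $u\in X$, the function $d(\cdot,u)$ is convex along geodesics.
\end{itemize}

The next lemma is standard, and is immediate when $X$ is locally finite. It lets us work in a finite complex.

\begin{lemma}\label{lem:finite}
Every geodesic is a finite union of straight segments, each lying in a cell. Every loop made of finitely many geodesics is null-homotopic in a finite subcomplex of $X$.
\end{lemma}

\begin{proof}
Near any of its points $p$, a geodesic consists of at most two radii of $B_p$. The first claim follows by compactness.

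For the second, fill the loop by a continuous map of a disc. Triangulate the disc, with the corners of the loop among the vertices, so finely that each triangle is mapped into some $B_p$. Replace the image of each interior edge by the geodesic with the same endpoints. As balls are convex, the boundary of each triangle now goes to a polygonal loop in the corresponding $B_p$. Coning this loop to $p$ fills it within finitely many cells.
\end{proof}

\section{Full triangles}\label{sec:triangles}

\begin{definition}[{\cite[\S4]{BL}}]\label{def:triangle}
Let $x,y,z\in X$, not necessarily distinct. The \emph{geodesic triangle} $\triangle(x,y,z)$ is the loop that runs along $\seg{xy}$, $\seg{yz}$ and $\seg{zx}$; we use the same symbol for its image. The \emph{full triangle} $\bt{x,y,z}$ consists of $\triangle(x,y,z)$ and of all other points $p$ such that this loop is not null-homotopic in $X-p$.
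\end{definition}

Equivalently, $\bt{x,y,z}$ is the intersection of the images of all continuous maps of a disc to $X$ that extend the loop. In particular it is closed.

Our first lemma gives points that a full triangle cannot contain.

\begin{lemma}\label{lem:cone}
If $p\in\bt{x,y,z}$ and $q\in X$, then $p\in\seg{qw}$ for some $w\in\triangle(x,y,z)$.
\end{lemma}

\begin{proof}
By (F1), the geodesics from $q$ to the points of the loop $\triangle(x,y,z)$ form a disc filling it. This disc must contain $p$.
\end{proof}

The second lemma gives points that a full triangle must contain. Chains and homology have coefficients in $\mathbb Z/2$, so a simplicial chain is just a finite set of simplices. If $\seg{xy}$ is an edge path in a triangulation, we write $e_{xy}$ for the sum of its edges.

\begin{lemma}\label{lem:chain}
Let $c$ be a simplicial 2-chain in a triangulation of a finite subcomplex of $X$.
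\begin{enumerate}
\item[(1)] If $\partial c=0$, then $c=0$.
\item[(2)] If the sides of $\triangle(x,y,z)$ are edge paths and $\partial c=e_{xy}+e_{yz}+e_{zx}$, then every simplex of $c$ lies in $\bt{x,y,z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be an interior point of a simplex $\sigma$ of $c$. The interior of $\sigma$ is open in $X$, so by excision $H_2(X,X-p)\cong\mathbb Z/2$, generated by $\sigma$. The other simplices of $c$ lie in $X-p$, so $c$ also represents the generator. Since $H_2(X)=0$, the boundary map $H_2(X,X-p)\to H_1(X-p)$ is injective. Hence $\partial c$ is non-zero in $H_1(X-p)$.

This proves (1). In (2), it shows that the loop $\triangle(x,y,z)$ is not null-homotopic in $X-p$. Thus the closed set $\bt{x,y,z}$ contains the interior of $\sigma$, and therefore all of $\sigma$.
\end{proof}

\section{Existence of a common point}\label{sec:existence}

\begin{notation}
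From now on we fix $x_1,x_2,x_3,x_4\in X$, not necessarily distinct. For $\{i,j,k,l\}=\{1,2,3,4\}$ we put $W_l=\bt{x_i,x_j,x_k}$, so that $M=W_1\cap W_2\cap W_3\cap W_4$. Note that $\seg{x_ix_j}\subseteq W_k\cap W_l$.
\end{notation}

\begin{proposition}\label{prop:existence}
The set $M$ is non-empty.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finite}, the four geodesic triangles are null-homotopic in a finite subcomplex $Y$, and we can triangulate $Y$ so that the $x_i$ are vertices and the six sides are edge paths. For $\{i,j,k,l\}=\{1,2,3,4\}$ choose a 2-chain $c_l$ in $Y$ with
\[
\partial c_l=e_{x_ix_j}+e_{x_jx_k}+e_{x_kx_i}.
\]
By Lemma~\ref{lem:chain}(2), the simplices of $c_l$ lie in $W_l$. Each side belongs to two of the triangles, so $\partial(c_1+c_2+c_3+c_4)=0$. Lemma~\ref{lem:chain}(1) gives
\begin{equation}\label{eq:sum}
c_4=c_1+c_2+c_3.
\end{equation}

Suppose that $M=\emptyset$. Give each vertex $v$ of $Y$ a colour $l\in\{1,2,3,4\}$ such that $v\notin W_l$. Then no simplex of $c_l$ has a vertex of colour $l$. Moreover $x_i$ has colour $i$, and every vertex on $\seg{x_ix_j}$ has colour $i$ or $j$.

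We now count as in the proof of Sperner's lemma. Call an edge a \emph{door} if its endpoints have colours 1 and 2. There is an odd number of doors on $\seg{x_1x_2}$, and there are none on $\seg{x_2x_3}$ or $\seg{x_3x_1}$. So $\partial c_4$ contains an odd number of doors, and hence so does $\partial\sigma$ for some simplex $\sigma$ of $c_4$. A triangle coloured $1,2,1$ or $1,2,2$ has two doors, and the colour 4 does not occur in $\sigma$. Therefore $\sigma$ is coloured $1,2,3$. But then $\sigma$ belongs to none of $c_1,c_2,c_3$, contradicting \eqref{eq:sum}.
\end{proof}

\section{Uniqueness of the common point}\label{sec:uniqueness}

The following inequality is a CAT(0) version of Proposition I.21 of Euclid's \emph{Elements}.

\begin{lemma}\label{lem:inequality}
Let $p\in\bt{x,y,z}$ and let $q\neq p$. Then $\triangle(x,y,z)$ has a side $\seg{uv}$ such that
\[
d(p,u)+d(p,v)\le d(q,u)+d(q,v),
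\]
with equality only if both $p$ and $q$ lie on $\seg{uv}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, $p\in\seg{qw}$ for a point $w$ on some side $\seg{uv}$. The function $g=d(\cdot,u)+d(\cdot,v)$ is convex by (F3), and by (F1) it attains its minimum exactly on $\seg{uv}$. With $t=d(q,p)/d(q,w)\in(0,1]$, we get
\[
g(p)\le(1-t)\,g(q)+t\,g(w)\le g(q).
\]
If $g(p)=g(q)$, then $g(q)=g(w)$ because $t>0$. So $g$ is minimal at both $p$ and $q$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $p,q\in M$ be distinct. Put $\ell=d(p,q)$ and
\[
h_i=d(p,x_i)-d(q,x_i),\qquad i=1,2,3,4.
\]
Then two of the numbers $h_i$ equal $-\ell$, and the other two equal $\ell$.
\end{proposition}

\begin{proof}
Number the points so that
\[
-\ell\le h_1\le h_2\le h_3\le h_4\le\ell,
\]
where the outer bounds come from the triangle inequality. Exchanging $p$ with $q$ and reversing the numbering changes the sign of $h_2+h_3$, so we may assume that $h_2+h_3\ge0$.

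Apply Lemma~\ref{lem:inequality} to $p\in\bt{x_2,x_3,x_4}$ and $q$. It gives a side $\seg{x_ix_j}$, with $2\le i<j\le4$, for which $h_i+h_j\le0$. On the other hand $h_i+h_j\ge h_2+h_3\ge0$. So equality holds in the lemma, and $p$ and $q$ lie on $\seg{x_ix_j}$.

It follows that one of $h_i,h_j$ is $-\ell$ and the other is $\ell$. As $i,j\ge2$, this forces $h_1=h_2=-\ell$. Now $h_2+h_3\ge0$ gives $h_3=h_4=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are two cases.

\medskip\noindent
\textbf{Case 1. Two opposite sides meet.}
Say $I=\seg{x_1x_2}\cap\seg{x_3x_4}$ is non-empty, so that it is a point or a non-degenerate segment. We show that $M=I$. Each of the four triangles has $\seg{x_1x_2}$ or $\seg{x_3x_4}$ as a side, so $I\subseteq M$.

Conversely, let $p\in M$. Pick $q\in I$; we may assume $q\neq p$. The numbers $h_i$ of Proposition~\ref{prop:two} sum to zero, so
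\[
\sum_{i=1}^4 d(p,x_i)=\sum_{i=1}^4 d(q,x_i)=d(x_1,x_2)+d(x_3,x_4).
\]
Hence the triangle inequalities $d(x_1,p)+d(p,x_2)\ge d(x_1,x_2)$ and $d(x_3,p)+d(p,x_4)\ge d(x_3,x_4)$ are both equalities. By (F1), $p\in I$.

\medskip\noindent
\textbf{Case 2. No two opposite sides meet.}
We show that $M$ is a single point. It is non-empty by Proposition~\ref{prop:existence}. Suppose that it contains two distinct points $p$ and $q$. By Proposition~\ref{prop:two} we can number the $x_i$ so that $h_1=h_2=-\ell$ and $h_3=h_4=\ell$. By (F1), this says that
\[
p\in\seg{x_1q}\cap\seg{x_2q}\qquad\text{and}\qquad q\in\seg{px_3}\cap\seg{px_4}.
\]
The geodesics $\seg{x_1q}$ and $\seg{px_3}$ overlap along the non-degenerate segment $\seg{pq}$, so the path $\seg{x_1p}\cup\seg{pq}\cup\seg{qx_3}$ is a local geodesic. By (F2) it equals $\seg{x_1x_3}$, and so $p\in\seg{x_1x_3}$. In the same way $p\in\seg{x_2x_4}$. Thus two opposite sides meet, a contradiction.
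\end{proof}

\begin{remark}\label{rem:general}
The cell structure and the dimension of $X$ were needed only to prove that $M\neq\emptyset$. The rest of the argument uses just (F1)--(F3). So in every CAT(0) space, $M$ is the intersection of any two opposite sides that meet, and has at most one point if there are no such sides.
\end{remark}

\section{Future directions}\label{sec:future}

\paragraph{Higher dimensions.}
Bader and Lazarovich ask about the intersection of the $n+2$ full $n$-simplices spanned by $n+2$ points. Lemma~\ref{lem:inequality} relies on the fact that a side is the set of minima of a sum of distance functions. Is there a comparable inequality for faces of higher dimension?

\paragraph{Coarse versions.}
Islam and Rago \cite{IR} recently introduced coarse $r$-median spaces, and note that the full triangles of \cite{BL} lack a convexity property that their framework requires. Section~\ref{sec:uniqueness} uses the convexity of the metric, but not of the triangles. Does Proposition~\ref{prop:two} have a quantitative form, for points $p$ and $q$ that are only close to the four full triangles?

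\end{document}
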